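\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\am}{{\mathfrak A}}
\newcommand{\cl}{{\mathfrak C}}
\newcommand{\sh}{{\mathfrak S}}
\newcommand{\ce}{{\mathfrak d}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hW}{\widehat W}
\let\phi=\varphi
\DeclareMathOperator{\BRI}{BRI}
\DeclareMathOperator{\lc}{Cap}
\DeclareMathOperator{\hm}{hm}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\title{On the exact rate of convergence to the Brownian amoeba\\
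for two-dimensional Brownian random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the total variation distance between the Brownian amoeba and the rescaled connected component around~$x$ of the vacant set of two-dimensional Brownian random interlacements at level~$\alpha$, up to universal multiplicative constants, for all $x\in\C$ and all $\alpha>0$. For fixed~$\alpha$ and $|x|\to\infty$, where the known bound was logarithmic, the distance is $|x|^{-2\alpha+o(1)}$ if $\alpha\le 1/2$ and $|x|^{1-2\sqrt{2\alpha}+o(1)}$ if $\alpha\ge1/2$. For fixed~$x$ with $|x|>1$, it is exponentially small in~$\sqrt\alpha$. When $\alpha\ge1/2$ we also identify the leading term of the difference of the two laws, and for $x=0$ we obtain the law of the component exactly.
\end{abstract}

\section{Introduction}
\label{s_intro}
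Random interlacements are Poisson clouds of doubly infinite trajectories. They were introduced by Sznitman, for the simple random walk in~\cite{S10} and for the Brownian motion in~\cite{S13}, in dimensions three and higher. In the plane the trajectories have to be conditioned to avoid a fixed set. The resulting discrete model was defined in~\cite{CPV16}, and the Brownian one, whose trajectories avoid the unit disk, in~\cite{CP20}.

The Brownian interlacements cut the plane into bounded cells, and this paper is about the shape of the cell that contains a given point~$x$. For a single planar Brownian path, the complementary components were investigated in \cite{M89,LG91,W94,HNPS19}, and Werner~\cite{W94} found the limiting law of the shape of the small ones. Collin and Popov~\cite{CoP25} called this random shape the \emph{Brownian amoeba} and proved that it also describes the cells of the interlacements at level~$\alpha$. Their bound on the total variation distance is of order $(\ln\ln|x|)^3/\ln|x|$ as $|x|\to\infty$ and of order $\alpha^{-1}\ln^3\alpha$ as $\alpha\to\infty$. They left open the question of its sharpness, and we know of no later improvement.

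We find the true order of this distance for all values of the parameters (Theorem~\ref{t_rate}). It decays as a power of~$|x|$, with an exponent whose form changes at $\alpha=1/2$, and as a stretched exponential in~$\alpha$. For $\alpha\ge1/2$, Theorem~\ref{t_expansion} gives the exact asymptotics and says how the two laws differ: the cell leans slightly towards the origin. Theorem~\ref{t_central} describes the cell of the origin for every~$\alpha$.

The method of~\cite{CoP25} is to couple the trajectory closest to~$x$ with the one that defines the amoeba, and to treat the other trajectories as an error. However, the closest trajectory comes back to the vicinity of~$x$ a little less often than the one defining the amoeba, and the other trajectories make up for this deficit almost exactly. To take advantage of this, we write the density of the shape of the cell as an integral over all scales, and observe that the main part of the integrand is a total derivative. The lower bounds come from bounded test functions whose expectations are expressed through capacities.

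\section{Definitions and main results}
\label{s_results}
We work in~$\C$. The closed disk with centre~$x$ and radius~$r$ is $\B(x,r)$, and we put $\B(r)=\B(0,r)$ and $\B=\B(1)$. Let~$W$ be the planar Brownian motion and~$\hW$ its Doob transform in $\C\setminus\B$ by the function $\ln|\cdot|$. Up to a time change, $\ln|\hW|$ is a Bes(3) process and $\arg\hW$ is an independent linear Brownian motion \cite[Proposition~2.3]{CoP25}; in particular, $\hW$ can be started on~$\partial\B$. All paths are considered up to time change.

\begin{df}[\cite{CP20,CoP25}]
The \emph{Wiener moustache}~$\eta$ is the doubly infinite path whose two halves are independent copies of~$\hW$ issued from a common uniform point of~$\partial\B$. The \emph{Brownian amoeba}~$\am$ is the component of~$0$ in $\C\setminus\eta$. For $\delta\ge0$, let
\[
\nu_\delta=\int_\delta^\infty\IP[\rho\eta\in\cdot\,]\,\frac{d\rho}{\rho}.
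\]
The \emph{Brownian random interlacements} $\BRI(\alpha)$ are the union of the paths of a Poisson process with intensity $2\alpha\nu_1$.
\end{df}

Let $\cl_x(\alpha)$ be the component of~$x$ in $\C\setminus\BRI(\alpha)$, and $\Phi_x(\alpha)$ the distance from~$x$ to $\BRI(\alpha)$. We are interested in
\[
\sh_x(\alpha)=\frac{\cl_x(\alpha)-x}{\Phi_x(\alpha)}
\qquad\text{and}\qquad
\Delta(x,\alpha)=\sup_E\big|\IP[\sh_x(\alpha)\in E]-\IP[\am\in E]\big|.
\]
Both $\sh_x(\alpha)$ and~$\am$ are a.s.\ bounded \cite[Section~3.3]{CoP25}. We regard them as random elements of the space~$\DD$ of bounded simply connected domains containing~$0$, with the $\sigma$-field generated by the sets $\{D:K\subset D\}$, $K$ compact.

Theorem~2.6 of~\cite{CoP25} states that $\Delta(0,\alpha)\le C\alpha$ and that, if $|x|>1$ and $\alpha\ln^2|x|\ge2$,
\begin{equation}
\label{old}
\Delta(x,\alpha)\le C\,\frac{\tilde\ell_x\ln^3(\alpha\ln^2|x|)}{\alpha\ln^2|x|},
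\end{equation}
where $\tilde\ell_x$ is of order $1+|\ln(|x|-1)|$. Throughout the paper we abbreviate
\[
\beta=2\alpha,\qquad h=\ln(|x|\vee1),\qquad \Lambda=\sqrt\beta\,h.
\]

\begin{theo}
\label{t_rate}
There are universal constants $c,C>0$ such that, for all $x\in\C$ and all $\alpha>0$,
\[
c\,\Gamma(x,\alpha)\le\Delta(x,\alpha)\le C\,\Gamma(x,\alpha),
\]
where
\[
\Gamma(x,\alpha)=
\begin{cases}
\dfrac{\beta e^{-\beta h}}{1+(1-\beta)^2h}, &\text{if }\beta\le1,\\[4mm]
\Big(1+\dfrac{(\Lambda-h)\sqrt\Lambda}{1+h}\Big)e^{h-2\Lambda}, &\text{if }\beta\ge1.
\end{cases}
\]
\end{theo}
In particular, along an arbitrary sequence of parameters, $\sh_x(\alpha)$ converges to~$\am$ in total variation if and only if $\alpha^{-1}+\alpha h^2\to\infty$. Thus the factor~$\tilde\ell_x$ in~\eqref{old} plays no role in the convergence.

For the next results we need two conformal invariants. If~$K$ is a bounded connected set with more than one point, let~$\psi_K$ be the conformal map of $\C\setminus\B$ onto the unbounded component of $\C\setminus\overline K$ that has the form
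\[
\psi_K(\zeta)=\lc(K)\big(\zeta+\ce(K)+O(1/\zeta)\big),\qquad\zeta\to\infty,
\]
with $\lc(K)>0$. Then $\lc(K)$ is the logarithmic capacity of~$\overline K$, and $\lc(K)\ce(K)$ is the barycentre of its harmonic measure from infinity. The complex number $\ce(K)$ does not change under dilations of~$K$, and $|\ce(K)|\le2$ if $0\in K$. For $\beta\ge1$ and $|x|>1$, put
\begin{equation}
\label{df_J}
J(x,\alpha)=\sqrt\beta\,\big(|x|-|x|^{-1}\big)e^{-2\Lambda}
\int_{-\gamma}^\infty(\gamma+v)e^{-v^2}dv,
\qquad\text{where }\gamma=\frac{\Lambda-h}{\sqrt\Lambda}.
\end{equation}

\begin{theo}
\label{t_expansion}
The law of $\sh_x(\alpha)$ has a density $f_{x,\alpha}$ with respect to the law of~$\am$. As $\Lambda\to\infty$, uniformly in $\alpha\ge1/2$,
\[
\IE\bigg|f_{x,\alpha}(\am)-1+\frac{2J(x,\alpha)}{\IE[1/\lc(\am)]}
\re\Big(\frac{\bar x}{|x|}\,\ce(\am)\Big)\bigg|=o\big(J(x,\alpha)\big).
\]
Consequently $\Delta(x,\alpha)\sim c_*J(x,\alpha)$, where $c_*=\IE|\re\ce(\am)|\big/\IE[1/\lc(\am)]\in(0,\infty)$.
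\end{theo}

Specializing these two theorems to the regimes discussed in~\cite{CoP25}, we get the following.
\begin{cor}
\label{c_regimes}
\begin{itemize}
\item[(i)] If~$\alpha$ is fixed and $|x|\to\infty$, then
\begin{align*}
\Delta(x,\alpha)&\asymp_\alpha |x|^{-2\alpha}/\ln|x| &&\text{for }\alpha<1/2,\\
\Delta(x,\alpha)&\sim c_*/(2|x|) &&\text{for }\alpha=1/2,\\
\Delta(x,\alpha)&\sim c_*(2\alpha)^{1/4}\big(\sqrt{2\alpha}-1\big)\sqrt{\pi\ln|x|}\;|x|^{1-2\sqrt{2\alpha}} &&\text{for }\alpha>1/2.
\end{align*}
\item[(ii)] If $\alpha\to\infty$ and $\Lambda\to\infty$ (so~$x$ may be fixed, or may approach the unit circle), then
\[
\Delta(x,\alpha)\sim c_*\sqrt{2\pi\alpha\Lambda}\,\big(|x|-|x|^{-1}\big)\,|x|^{-2\sqrt{2\alpha}}.
\]
\end{itemize}
\end{cor}
The proof explains the transition in~(i). For $\alpha>1/2$ the main contribution comes from cells of diameter about $|x|^{2-\sqrt{2\alpha}}$, while for $\alpha<1/2$ it comes from cells of diameter comparable to~$|x|$. In the latter case we obtain the exact order but not the leading constant.

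Finally, for the central cell the density is explicit.
\begin{theo}
\label{t_central}
For every $\alpha>0$, the shape $\sh_0(\alpha)$ is independent of $\Phi_0(\alpha)$, and
\[
f_{0,\alpha}(D)=\frac{\lc(D)^{-2\alpha}}{\IE[\lc(\am)^{-2\alpha}]}.
\]
In particular, $\Delta(0,\alpha)\sim\alpha\,\IE\big|\ln\lc(\am)-\IE\ln\lc(\am)\big|$ as $\alpha\to0$.
\end{theo}

Section~\ref{s_aux} contains the tools. The two main ones are the formula for the density (Proposition~\ref{p_density}) and its expansion at small scales (Proposition~\ref{p_small}). The theorems are proved in Section~\ref{s_proofs}.

\section{Auxiliary results}
\label{s_aux}
By rotational invariance, we assume from now on that~$x$ is real and nonnegative. Unless stated otherwise, the constants $c,C$ and those implicit in $O(\cdot)$ and~$\asymp$ are universal.

For a nonpolar compact set~$L$, let $\hm_L$ be its harmonic measure from infinity and~$g_L$ its Green function with pole at infinity, so that $g_L(w)=\ln|w|-\ln\lc(L)+o(1)$. We refer to~\cite{R95} for planar potential theory. For compact~$A$, put $\kappa(A)=\ln\lc(A\cup\B)$. By Proposition~2.11 of~\cite{CP20}, $\kappa(A)$ is the $\nu_1$-mass of the paths that hit~$A$; that is,
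\begin{equation}
\label{vacancy}
T(A):=\IP[A\cap\BRI(\alpha)=\emptyset]=e^{-\beta\kappa(A)}.
\end{equation}
We write $\kappa(z,r)$ and $T(z,r)$ when $A=\B(z,r)$. Lemma~3.12 of~\cite{CP20} says that $\kappa(1,r)=\frac12r^2(1+O(r))$ as $r\to0$, and so
\begin{equation}
\label{blister}
\kappa(1,r)\asymp r^2\qquad\text{for }0<r\le5.
\end{equation}

We also use the entrance law of the trajectories \cite[Proposition~2.11, Lemmas~3.9 and~3.10]{CP20}. If $L\supset\B$ is a finite union of closed disks, then under~$\nu_1$ the part of the path after its first visit to~$L$ is distributed according to
\begin{equation}
\label{entrance}
\int\hm_L(dy)\,\ln|y|\;\IP_y[\hW\in\cdot\,].
\end{equation}
(For $L=\B(R)$ this is Williams' decomposition of Bes(3) at its minimum~\cite{Wi74}. The general case follows by taking~$R$ large and using the Markov property.)

The next fact is a special case of Yamaguchi's theorem on the subharmonicity of capacity; we include the usual argument.
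\begin{lem}
\label{l_convex}
For fixed~$r$, $\kappa(z,r)$ is a nondecreasing convex function of $\ln|z|$.
\end{lem}
\begin{proof}
By the Fekete--Szeg\H{o} theorem, $\kappa(z,r)$ is the limit as $n\to\infty$ of the maximum of $\binom n2^{-1}\sum_{i<j}\ln|z_i-z_j|$, where each~$z_i$ is of the form~$p_i$ or $z+rp_i$ with $p_i\in\B$. This maximum is continuous in~$z$ and is a supremum of subharmonic functions, so it is subharmonic. Being radial, it is nondecreasing and convex in $\ln|z|$.
\end{proof}

\subsection{Test functions and conformal invariance}
\label{s_test}
We call a \emph{hull} a compact connected set with connected complement and with~$0$ in its interior. For a hull~$A$, let $[A]=\{D\in\DD:A\subset D\}$. These sets generate the $\sigma$-field of~$\DD$. They are closed under intersections, since $[A]\cap[A']=[A'']$, where~$A''$ is $A\cup A'$ with its holes filled. Define the scale invariant measure
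\[
\mu=\int_0^\infty\IP[\rho\am\in\cdot\,]\,\frac{d\rho}\rho
\]
and, for two hulls $A,A'$, the function
\[
X_{A,A'}(D)=\int_0^\infty\big(\one\{rA\subset D\}-\one\{rA'\subset D\}\big)\frac{dr}r .
\]
It is scale invariant. It is also bounded: if both hulls contain $\B(1/R)$ and are contained in $\B(R)$, then the integrand vanishes unless $r/\operatorname{dist}(0,\partial D)\in[1/R,R]$. By~\eqref{vacancy} and Fubini's theorem,
\begin{align}
\IE X_{A,A'}(\sh_x(\alpha))&=\int_0^\infty\big(T(x+rA)-T(x+rA')\big)\frac{dr}r,
\label{test_cell}\\
\IE\big[\xi(\am)X_{A,A'}(\am)\big]&=\int\xi\,(\one_{[A]}-\one_{[A']})\,d\mu
\label{test_am}
\end{align}
for any scale invariant~$\xi$ with $\IE|\xi(\am)|<\infty$.

After an inversion, part~(ii) of the next lemma is the formula that characterizes Werner's measure on self-avoiding loops, and the argument for~(i) and~(iii) is taken from \cite[Section~3]{W08}.

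\begin{lem}
\label{l_mu}
Let $A,A'$ be hulls.
\begin{itemize}
\item[(i)] A measure on~$[A]$ that is finite on the sets $[A_1]\setminus[A_2]$, for all hulls $A\subset A_1\subset A_2$, is determined by its values on them. Likewise, a function that is $\mu$-integrable on these sets is determined $\mu$-a.e.\ on~$[A]$ by its integrals over them.
\item[(ii)] $\int(\one_{[A]}-\one_{[A']})\,d\mu=\ln\lc(A')-\ln\lc(A)$.
\item[(iii)] The map $D\mapsto D^A:=A\cup\psi_A(D\setminus\B)$ sends $\mu|_{[\B]}$ to $\mu|_{[A]}$.
\item[(iv)] $\int\ce\,(\one_{[A]}-\one_{[A']})\,d\mu=\big(\ce(A)-\ce(A')\big)\,\IE[1/\lc(\am)]$.
\end{itemize}
\end{lem}
\begin{proof}
For fixed large~$R$, the sets $[A_1]\setminus[\B(R)]$ with $A_1\supset A$ are of the form described in~(i). They make up a generating $\pi$-system on $[A]\setminus[\B(R)]$ that contains the whole space. Letting $R\to\infty$ gives~(i).

In~(ii) we may assume by scaling that both hulls contain~$\B$. The left-hand side is then $\nu_1[\text{hit }A']-\nu_1[\text{hit }A]=\kappa(A')-\kappa(A)$.

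The map in~(iii) is an inclusion-preserving bijection from~$[\B]$ to~$[A]$, and also from the hulls containing~$\B$ to those containing~$A$. Since $\psi_{D^A}=\psi_A\circ\psi_D$, we have
\begin{equation}
\label{compose}
\lc(D^A)=\lc(A)\lc(D),\qquad \ce(D^A)=\ce(D)+\frac{\ce(A)}{\lc(D)}.
\end{equation}
Ratios of capacities are thus preserved, and~(iii) follows from~(i) and~(ii).

Finally, (iii) and~\eqref{compose} give
\[
\int_{[A]}\ce\,\one\{\lc\le R\}\,d\mu
=\int_{[\B]}\Big(\ce(D)+\frac{\ce(A)}{\lc(D)}\Big)\one\Big\{\lc(D)\le\frac R{\lc(A)}\Big\}\,\mu(dD).
\]
The term $\ce(D)$ integrates to zero by rotational invariance. As $R\to\infty$, the other term converges to $\ce(A)\,\IE[1/\lc(\am)]\int_1^\infty\rho^{-2}d\rho$. Subtracting the same expression for~$A'$ proves~(iv).
\end{proof}

\subsection{The density of the shape of a cell}
\label{s_density}
Let $M\ge3$ and $m=\ln M$. The \emph{excursions} of a path are its successive pieces that start on hitting~$\B$ and end at the next visit to $\partial\B(M)$. We denote them by $e_1,\dots,e_N$, and write~$y_i$ and~$z_i$ for the initial and final points of~$e_i$. Let~$\sigma$ be the uniform probability measure on~$\partial\B$, and~$Q$ the law of~$W$ started from~$\sigma$ and stopped on $\partial\B(M)$. From a point $z\notin\B$, the hitting distribution of~$\B$ has $\sigma$-density
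\[
k_0(z,y)=\frac{|z|^2-1}{|z-y|^2},
\]
which lies in $[\frac12,2]$ when $|z|=M$.

Given $r>0$, we look at $\BRI(\alpha)$ in the coordinate $\zeta=(w-x)/r$. The disk $\B(x,r)$ becomes~$\B$, and the disk avoided by the trajectories becomes $\B'=(\B-x)/r$. Put $L=\B\cup\B'$ and $b=g_L$. Let $a(y)$ and $k(z,y)$ be the $\sigma$-densities of the restrictions to $\partial\B\setminus\B'$ of $\hm_L$ and of the hitting distribution of~$L$ from~$z$, respectively. By monotonicity in the domain,
\begin{equation}
\label{monot}
a\le1,\qquad k\le k_0,\qquad b(z)\le m\quad\text{for }|z|=M.
\end{equation}

In this coordinate, the restriction of~$\nu_1$ to $\{N=n\}$, $n\ge1$, gives $(e_1,\dots,e_n)$ the following density with respect to~$Q^{\otimes n}$:
\begin{equation}
\label{one_path}
a(y_1)\,k(z_1,y_2)\cdots k(z_{n-1},y_n)\,b(z_n)\,\one\{\text{all }e_i\text{ avoid }\B'\}.
\end{equation}
Indeed, by~\eqref{entrance} and the definition of the Doob transform, the path up to the end of~$e_n$ is a Brownian motion started from $\hm_L$, killed on~$\B'$ and weighted by $g_{\B'}(z_n)$. The probability that it does not return to~$\B$ afterwards is $g_L(z_n)/g_{\B'}(z_n)$. Taking $\B'=\B(\delta)$ in~\eqref{one_path} and letting $\delta\downarrow0$, we see that the corresponding density for~$\nu_0$ is
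\begin{equation}
\label{one_free}
m\,k_0(z_1,y_2)\cdots k_0(z_{n-1},y_n).
\end{equation}

Write $\rad(D)=\sup_{w\in D}|w|$. Let~$\IP^*$ be the restriction of~$\nu_0$ to the event that the component~$D$ of~$0$ in the complement of the path satisfies $e^{-1}\le\rad(D)<1$. For each~$\eta$, the admissible values of~$\rho$ have $d\rho/\rho$-measure one. So~$\IP^*$ is a probability measure, and under it the shape $\sh=D/\operatorname{dist}(0,\partial D)$ has the law of~$\am$.

\begin{lem}
\label{l_N}
If~$M$ is large enough, then $\IE^*9^N<\infty$.
\end{lem}
\begin{proof}
Let~$p_M$ be the $Q$-probability that the excursion does not separate~$0$ from $\partial\B(1/3)$. By recurrence, $p_M\to0$ as $M\to\infty$. Under~$\IP^*$ no excursion separates them, so~\eqref{one_free} gives $\IP^*[N=n]\le m(2p_M)^n$.
\end{proof}
We fix such an~$M$ for the rest of the paper.

We now sum over the ways of assembling given excursions into trajectories. Let~$\Pi_n$ be the set of partitions of $\{1,\dots,n\}$ into \emph{lists}, that is, into nonempty linearly ordered blocks. There are $\frac{n!}{j!}\binom{n-1}{j-1}\le2^nn!/j!$ such partitions~$\pi$ with $|\pi|=j$ lists. For functions $V(y,z)$ and $K(z,y)$, put
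\[
S(V,K)=\frac1Z\sum_{\pi\in\Pi_N}\ \prod_{(i_1,\dots,i_l)\in\pi}
V(y_{i_1},z_{i_l})\,K(z_{i_1},y_{i_2})\cdots K(z_{i_{l-1}},y_{i_l}),
\]
where~$Z$ is the sum of~\eqref{one_free} over the~$N!$ orderings of the excursions. Each product has exactly~$N$ factors, and $Z\ge m2^{-N}N!$. Define the random variables $w_1,\dots,w_N$ by
\begin{equation}
\label{df_w}
S(m\theta,k_0)=\sum_{j=1}^Nw_j\theta^j;
\qquad\text{then}\qquad w_1=1,\quad 0\le w_j\le8^N\frac{m^{j-1}}{j!}.
\end{equation}
They depend only on the excursions, and not on $x$, $r$ or~$\alpha$.

\begin{prop}
\label{p_density}
For all~$x$ and~$\alpha$, the density $f_{x,\alpha}$ exists, and $f_{x,\alpha}(\sh)=\IE^*[F\mid\sh]$, where
\[
F=\int_0^\infty\Psi_r\,\frac{dr}r,\qquad
\Psi_r=T(x,r)\,S\big(\beta a(y)b(z),k\big)\,\one\{\text{all }e_i\text{ avoid }\B'\}.
\]
Moreover, for every measurable $E\subset\DD$ and every $r>0$,
\begin{gather}
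\IP\big[\sh_x(\alpha)\in E,\ r/e\le\rad(\cl_x(\alpha)-x)<r\big]=\IE^*\big[\Psi_r\one\{\sh\in E\}\big],
\label{one_scale}\\
0\le\Psi_r\le r^{-\beta}\sum_jw_j\beta^j.
\label{Psi_upper}
\end{gather}
\end{prop}
\begin{proof}
Consider, in the coordinate~$\zeta$, the unordered collection of the excursions of all trajectories of $\BRI(\alpha)$. The trajectories that hit $\B(x,r)$ form a Poisson process, which is empty with probability $T(x,r)$. So the case of~$j$ trajectories with $n_1,\dots,n_j$ excursions contributes $T(x,r)\beta^j/j!$ times a product of~$j$ densities~\eqref{one_path}. Sum over~$j$ and over $n_1+\dots+n_j=n$, and average over the~$n!$ labellings. Each $\pi\in\Pi_n$ with~$j$ lists then appears~$j!$ times. Hence, on $\{N=n\}$, the randomly labelled collection has density $Z\Psi_r/n!$ with respect to~$Q^{\otimes n}$. Under~$\nu_0$ it has density $Z/n!$.

The event that the component of~$0$ has $\rad\in[e^{-1},1)$, and the component itself on this event, are determined by the trace in~$\B$, and hence by the excursions. This proves~\eqref{one_scale}. Integrating~\eqref{one_scale} against $dr/r$ gives the formula for the density. The bound~\eqref{Psi_upper} follows from~\eqref{monot} and $\kappa(x,r)\ge\ln r$.
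\end{proof}

Since $\IE^*F=1$, Jensen's inequality gives
\begin{equation}
\label{one_sided}
\Delta(x,\alpha)\le\tfrac12\IE^*|F-1|=\IE^*(F-1)_+=\IE^*(1-F)_+ .
\end{equation}
It will therefore be enough to bound~$F$ from one side.

\subsection{Potential theory near a small disk}
\label{s_potential}
In the rest of Section~\ref{s_aux} we assume that $x>1$. We parametrize the radius~$r$ by any one of $u$, $t$, $s$, where
\begin{equation}
\label{param}
u=\ln\frac{x^2-1}r,\qquad t=u-h,\qquad s=e^{-t}=\frac{xr}{x^2-1},
\end{equation}
and we put
\[
q=1-x^{-2},\qquad \eps=\frac qh\,te^{-t}.
\]
The following relations are elementary:
\begin{equation}
\label{elem}
\frac1{1+h}\le\frac qh\le\frac3{1+h},\qquad h(1-q)\le\frac q2,\qquad \frac rx=qs,\qquad s\le\frac r{x-1}\le2s.
\end{equation}
``For large~$t$'' will mean for~$t$ larger than a universal constant. For such~$t$ the disk~$\B'$ lies outside $\B(2M)$. It is important that the next estimates are uniform in $x>1$.

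\begin{lem}
\label{l_kernels}
For large~$t$, $|y|=1$ and $|z|=M$,
\begin{align}
\kappa(x,r)&=\frac{h^2}u+\frac{h^2}{u^2}\,O(\eps/t),\label{est_kappa}\\
a(y)&=\frac hu\big(1+2\eps\re y+O(\eps/t)\big),\label{est_a}\\
b(z)&=\frac hu\big(m+\eps\re(z-z^{-1})+O(\eps/t)\big),\label{est_b}\\
k(z,y)&=k_0(z,y)-\frac mu+O(\eps/t).\label{est_k}
\end{align}
\end{lem}
\begin{proof}
Write $w=x+r\zeta$ and
\[
\chi=\frac{xw-1}{w-x}=e^u(s+\zeta^{-1}),\qquad G=\ln|\chi|,\qquad P=e^{-u}\re(\chi-\chi^{-1}).
\]
The functions~$G$ and~$P$ are bounded and harmonic outside $\B\cup\B(x,r)$, and they vanish for $|w|=1$. Their values at infinity are~$h$ and~$qs$, respectively. On the annulus $1\le|\zeta|\le M$ we have $G=u-\ln|\zeta|+O(s)$ and $P=\re\zeta^{-1}+O(s)$.

We approximate $g=g_{\B\cup\B(x,r)}$ by
\[
\tilde g=\ln|w|-\frac huG-\frac{qts}uP .
\]
Since $\ln|w|=h+\ln|1+qs\zeta|$ and $G=u-\ln|\zeta|+\ln|1+s\zeta|$,
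\[
\ln|w|-\frac huG=\frac hu\ln|\zeta|+\big(\ln|1+qs\zeta|-q\ln|1+s\zeta|\big)
+\frac{qt-h(1-q)}u\ln|1+s\zeta|.
\]
On the annulus the middle term is $O(q(1-q)s^2)$, by the power series and the bound $|q^j-q|\le jq(1-q)$. This is $O(qs/u)$, because $(1-q)s\le e^{-u}$. Using~\eqref{elem} and $ts\le1$ for the other terms, we obtain
\begin{equation}
\label{g_tilde}
\tilde g=\frac hu\ln|\zeta|+\frac{qts}u\re(\zeta-\zeta^{-1})+O\Big(\frac{qs}u\Big),\qquad1\le|\zeta|\le M.
\end{equation}
So the bounded harmonic function $g-\tilde g$ vanishes for $|w|=1$ and is $O(qs/u)$ for $|\zeta|=1$. By the maximum principle,
\begin{equation}
\label{max_pr}
|g-\tilde g|\le C\,\frac{qs}u\cdot\frac Gu .
\end{equation}
Hence~\eqref{g_tilde} also holds for~$g$. As $qs/u=(h/u)(\eps/t)$, this gives~\eqref{est_b}. The remainder in~\eqref{g_tilde} for~$g$ is harmonic and vanishes for $|\zeta|=1$. By reflection, its gradient in~$\zeta$ on that circle is $O(qs/u)$ too. Since~$a$ is the radial derivative of~$g$ there, we get~\eqref{est_a}. Evaluating~\eqref{max_pr} at infinity, we find
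\[
\kappa(x,r)=\frac{h^2}u+\frac{q^2ts^2}u+O\Big(\frac{qsh}{u^2}\Big).
\]
The second term is absorbed by the third, because $(q/h)tsu\le3t^2s$. This is~\eqref{est_kappa}.

For~\eqref{est_k} we use the coordinate~$\zeta$. Let~$p$ be the probability that~$W$, started at~$z$, hits~$\B'$ before~$\B$. The optional stopping theorem applied to~$G$ gives $u-m+O(s)=(1-p)(u+O(s))$, so $p=m/u+O(s/u)$. On~$\B'$ we have $|\zeta|\ge1/(2s)$, and thus $k_0(\zeta,y)=1+O(s)$. By the Markov property,
\[
k_0(z,y)-k(z,y)=p\,(1+O(s))=\frac mu+O\Big(\frac su\Big),
\]
and $s/u\le s/(1+h)\le\eps/t$.
\end{proof}

\begin{lem}
\label{l_shift}
The expansion
\begin{equation}
\label{shift}
\kappa(x+rA)=\frac{h^2}u+\frac{h^2}{u^2}\,\eps\,\big(2\re\ce(A)+O(1/t)\big)
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(i)] $A=\B(\pm\frac12,1)$, $x>1$ is arbitrary, and~$t$ is large;
\item[(ii)] $A$ is a hull of capacity~$1$, $x=2$, and $t\to\infty$; here the constant may depend on~$A$.
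\end{itemize}
\end{lem}
\begin{proof}
For fixed~$r$, let $H(x)=\ln^2x/\ln((x^2-1)/r)=h^2/u$. Differentiating and using~\eqref{elem}, we get
\begin{equation}
\label{H_prime}
rH'(x)=\frac{2h^2}{u^2}\big(\eps-s(1-q)\big)=\frac{2h^2}{u^2}\,\eps\,\big(1+O(1/t)\big).
\end{equation}
Moving~$x$ by at most~$r/2$ multiplies each of $h,q,s,t,u$ by $1+O(s)$. So~(i) follows from~\eqref{H_prime} and from~\eqref{est_kappa} applied at the points $x\pm r/2$.

For~(ii), let $K=x+rA$, and let $x'=x+r\ce(A)$ be the barycentre of $\hm_K$. The expansion of~$\psi_K$ shows that $g_K(w)=\ln(|w-x'|/r)+O(r^2)$ on~$\partial\B$. Consider
\[
\tilde g(w)=\ln|w|-\frac{\ln|x'|}{\ln((|x'|^2-1)/r)}\Big(\ln\frac{|\overline{x'}w-1|}r-g_K(w)\Big).
\]
This function is $O(r^2)$ on~$\partial\B$, and it equals $\ln|w|-H(|x'|)+o(1)$ at infinity. On~$\partial K$ it equals $\re(\lambda(w-x'))+O(r^2)$ for some $\lambda=O(1)$. Let~$P$ be the bounded harmonic function in $\C\setminus K$ with boundary values $\re(\lambda(w-x'))$. It is $O(r)$ everywhere, and it vanishes at infinity by the choice of~$x'$. Since~$K$ has diameter $O(r)$, it follows that $P=O(r^2)$ on~$\partial\B$. The maximum principle now gives $g_{K\cup\B}=\tilde g-P+O(r^2)$. Therefore
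\[
\kappa(K)=H(|x'|)+O(r^2)=H(x)+rH'(x)\re\ce(A)+O(r^2),
\]
and we conclude by~\eqref{H_prime}.
\end{proof}

\subsection{The cancellation at small scales}
\label{s_small}
Put
\[
\phi(u)=e^{-\Lambda^2/u},\qquad\theta=\frac{\Lambda^2}{u^2},\qquad\text{so that }\phi'=\theta\phi.
\]

\begin{prop}
\label{p_small}
There is a random variable~$\Xi$, not depending on $x$, $r$ or~$\alpha$, with $|\Xi|\le C8^N$ and $\IE^*\Xi=0$, such that for all $x>1$, all $\alpha>0$ and large~$t$,
\begin{equation}
\label{small}
\Big|\Psi_r-\sum_jw_j\phi^{(j)}(u)-\eps\phi'(u)\,\Xi\Big|
\le C9^N\eps\phi'(u)\,e^{3m\theta}\big(t^{-1}+|\theta-1|\big).
\end{equation}
\end{prop}
\begin{proof}
Let $k_1=k_0-m/u$. We first prove the exact identity
\begin{equation}
\label{Lah}
\phi(u)\,S(m\theta,k_1)=\sum_jw_j\phi^{(j)}(u).
\end{equation}
The $l$th derivative of $-\Lambda^2/u$ is $l!\,\theta(-1/u)^{l-1}$, and a block of size~$l$ can be ordered in~$l!$ ways. So Fa\`a di Bruno's formula gives the classical expression (usually written with Lah numbers)
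\begin{equation}
\label{Faa}
\phi^{(j)}(u)=\phi(u)\sum_{\tau\in\Pi_j}\theta^{|\tau|}(-1/u)^{j-|\tau|}.
\end{equation}
In $S(m\theta,k_1)$, expand every factor $k_0-m/u$, and cut the lists wherever $-m/u$ is chosen. A partition~$\pi$ together with a set of cuts is the same thing as a partition $\pi'\in\Pi_N$, say into~$j$ lists, together with an element $\tau\in\Pi_j$ that says how to concatenate them. The corresponding term is the product of the factors~$k_0$ along~$\pi'$, multiplied by $m^j\theta^{|\tau|}(-1/u)^{j-|\tau|}$. Summing over~$\tau$ by~\eqref{Faa}, and then over~$\pi'$, we obtain~\eqref{Lah}.

For large~$t$, the indicator in~$\Psi_r$ equals~$1$ and $\frac14\le k_1\le k_0$. Lemma~\ref{l_kernels} then gives
\[
\beta a(y)b(z)=m\theta\big(1+\eps\omega(y,z)+O(\eps/t)\big),\qquad
k=k_1\big(1+O(\eps/t)\big),\qquad
T(x,r)=\phi(u)e^{O(\theta\eps/t)},
\]
where $\omega(y,z)=2\re y+m^{-1}\re(z-z^{-1})$. Define~$\Xi_j$ in the same way as~$w_j$, but with the term of each~$\pi$ multiplied by $\sum_{(i_1,\dots,i_l)\in\pi}\omega(y_{i_1},z_{i_l})$, and let $\Xi=\sum_j\Xi_j$. Then $|\Xi_j|\le Cjw_j$, so $|\Xi|\le C8^N$. The map $\zeta\mapsto-\zeta$ preserves~$\IP^*$ and changes the sign of~$\Xi$, so $\IE^*\Xi=0$.

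To each term of~$\Psi_r$ we apply the estimate
\[
\prod_{i=1}^N(1+\delta_i)=1+\sum_{i=1}^N\delta_i+O\big(N^2\eps^2(1+C\eps)^N\big),\qquad\text{valid for }|\delta_i|\le C\eps.
\]
In the resulting terms containing~$\omega$ we then replace~$k_1$ by~$k_0$, at a relative cost $O(N/t)$. Since $\eps=O(1/t)$, this yields
\[
\Big|\Psi_r-\phi(u)S(m\theta,k_1)-\eps\phi(u)\sum_j\Xi_j\theta^j\Big|
\le C\,\frac\eps t\,N^2(1+C\eps)^Ne^{2\theta}\phi(u)\,S(m\theta,k_0).
\]
By~\eqref{df_w}, $S(m\theta,k_0)\le8^N\theta e^{m\theta}$. Also, $N^2(1+C\eps)^N8^N\le C9^N$ for large~$t$. Finally,
\[
\Big|\sum_j\Xi_j\theta^j-\theta\,\Xi\Big|\le C\theta|\theta-1|\sum_jj^2w_j(1+\theta)^j\le C8^N\theta|\theta-1|e^{2m\theta}.
\]
Together with~\eqref{Lah}, these bounds prove~\eqref{small}.
\end{proof}

The compensation mentioned in the introduction can be seen in the term with $j=2$, where $\phi''=\phi'\cdot(\theta-2/u)$. Here~$\theta$ comes from the presence of a second trajectory, and $-2/u$ from the missing returns of the first one. The integrals of the two parts over $u>0$ are $2\Lambda^{-2}$ and $-2\Lambda^{-2}$.

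It remains to integrate the terms of~\eqref{small} that contain~$\eps$.

\begin{lem}
\label{l_integral}
Assume that $h\vee\Lambda\ge1$. Fix $K\ge0$ and $t_*\ge4K+4$, and put
\[
I=\int_{t_*}^\infty\eps\phi'(u)\,dt,\qquad
I'=\int_{t_*}^\infty\eps\phi'(u)\,e^{K\theta}\big(t^{-1}+|\theta-1|\big)\,dt.
\]
Then $I\asymp\Gamma(x,\alpha)$ and $I'\le CI$, with constants depending only on~$K$ and~$t_*$. As $\Lambda\to\infty$, uniformly in $\beta\ge1$, we have $I\sim J(x,\alpha)$ and $I'=o(I)$.
\end{lem}
\begin{proof}
Suppose first that $\beta\le1$, so that $h\ge1$ and $q\asymp1$. Since $h^2/u=h-t+t^2/u$,
\[
\eps\phi'(u)=\frac{q\beta e^{-\beta h}}h\cdot t\,\frac{h^2}{u^2}\exp\Big(-(1-\beta)t-\frac{\beta t^2}u\Big).
\]
Let $\ell=(1-\beta)^{-1}\wedge\sqrt h\ge1$. The quantity $(1-\beta)t+\beta t^2/u$ is at least $(1-\beta)t$ and at least $t^2/(t+h)$. So the integral of the second factor is $O(\ell^2)$. On $[t_*+\ell,t_*+2\ell]$ that factor is at least~$c\ell$. Hence $I\asymp\beta e^{-\beta h}\ell^2/h\asymp\Gamma$.

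Suppose now that $\beta\ge1$, so that $\Lambda\ge h\vee1$. Substitute $u=\Lambda+v\sqrt\Lambda$; then $t=\sqrt\Lambda(\gamma+v)$, with~$\gamma$ as in~\eqref{df_J}. Since $t+\Lambda^2/u=2\Lambda-h+(u-\Lambda)^2/u$, we get
\begin{equation}
\label{Laplace}
I=\frac qh\,\Lambda e^{h-2\Lambda}\int_{\{t\ge t_*\}}(\gamma+v)\varrho_\Lambda(v)\,dv,
\qquad\varrho_\Lambda(v)=\frac{\Lambda^2}{u^2}e^{-(u-\Lambda)^2/u}.
\end{equation}
For $v\ge0$ we have $(1+v)^{-2}e^{-v^2}\le\varrho_\Lambda(v)\le e^{-v^2/(1+v)}$. For $v<0$, the exponent $(u-\Lambda)^2/u$ is at least~$v^2$ and at least $\Lambda/u-2$, so $\varrho_\Lambda(v)\le Ce^{-v^2/2}$. Thus $\varrho_\Lambda(v)\le Ce^{-|v|}$, and the integral in~\eqref{Laplace} is of order $1+\gamma$. Consequently
\[
I\asymp\frac{\Lambda+(\Lambda-h)\sqrt\Lambda}{1+h}\,e^{h-2\Lambda}\asymp\Gamma.
\]
As $\Lambda\to\infty$, we have $\varrho_\Lambda(v)\to e^{-v^2}$, and $\{0<t<t_*\}$ is a $v$-interval of length $t_*/\sqrt\Lambda$. By dominated convergence, the integrals in~\eqref{Laplace} and in~\eqref{df_J} differ by $o(1+\gamma)$. Since $q\Lambda e^h/h=\sqrt\beta(x-x^{-1})$, this shows that $I\sim J$.

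We turn to~$I'$, for any~$\beta$. The ratio $I'/I$ is the mean of $Y=e^{K\theta}(t^{-1}+|\theta-1|)$ under the probability measure $I^{-1}\eps\phi'\,dt$ on $[t_*,\infty)$. With $K'=2K+2$ we have $Y^2\le4e^{K'\theta}$, and
\[
e^{K'\theta}\phi(u)\le\phi(u+2K')\qquad\text{for }u\ge2K'.
\]
The shift $t\mapsto t+2K'$ changes $\eps\theta$ by a bounded factor, so the mean of~$Y^2$ is bounded. This gives $I'\le CI$. If $\beta\ge1$, then the density of~$v$ under this measure is at most $C(1+|v|)e^{-|v|}$. Hence $\theta\to1$ and $t\to\infty$ in probability as $\Lambda\to\infty$. So $Y\to0$ in probability and, being bounded in~$L^2$, also in mean.
\end{proof}

\section{Proofs of the theorems}
\label{s_proofs}
Fix a universal constant $t_1\ge12m+4$ so large that, for $t\ge t_1$, Proposition~\ref{p_small} and Lemma~\ref{l_shift}~(i) apply, and the term $O(1/t)$ in the latter is at most~$\frac12$ in absolute value. Let~$I$ and~$I'$ be the integrals of Lemma~\ref{l_integral} with $t_*=t_1$ and $K=3m$. Observe also that
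\begin{equation}
\label{Gamma_small}
\Gamma(x,\alpha)\asymp\beta\wedge1\qquad\text{if }h\vee\Lambda\le1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t_rate}, the upper bound]
Assume first that $h\vee\Lambda\le1$. By~\eqref{Gamma_small}, only the case $\beta\le1$ needs a proof. By~\eqref{Psi_upper} and~\eqref{df_w},
\[
\int_1^\infty\Psi_r\frac{dr}r\le\sum_jw_j\beta^{j-1}\le1+C8^N\beta.
\]
By~\eqref{one_scale},
\[
\IE^*\int_0^1\Psi_r\frac{dr}r\le\IP[\rad(\cl_x(\alpha)-x)<1]\le1-T(x,1)\le\beta\ln(e+1).
\]
So~\eqref{one_sided} and Lemma~\ref{l_N} give $\Delta\le C\beta$.

Now assume that $h\vee\Lambda\ge1$. Put $u_1=h+t_1$ and
\[
\RR=\int_{u_1}^\infty\Big(\Psi_r-\sum_jw_j\phi^{(j)}(u)\Big)du,
\]
where~$r$ and~$u$ are related by~\eqref{param}. Proposition~\ref{p_small} and Lemmas~\ref{l_N} and~\ref{l_integral} imply that
\begin{equation}
\label{R_bound}
\IE^*|\RR-I\,\Xi|\le CI',\qquad\IE^*|\RR|\le C\Gamma.
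\end{equation}
At infinity, $\phi$ tends to~$1$ and its derivatives tend to~$0$. Since $w_1=1$, we obtain
\begin{equation}
\label{telescope}
\int_{u_1}^\infty\Psi_r\,du=1+\RR-\sum_jw_j\phi^{(j-1)}(u_1).
\end{equation}
We bound the last sum by Cauchy's estimates. By~\eqref{df_w}, any function~$\psi$ holomorphic near $\B(u_1,2m)$ satisfies
\begin{equation}
\label{Cauchy}
\Big|\sum_jw_j\psi^{(j-1)}(u_1)\Big|\le2\cdot8^N\max_{\B(u_1,2m)}|\psi|.
\end{equation}
For~$z$ in this disk, $\re(\Lambda^2/z)\ge\Lambda^2/(u_1+2m)\ge2\Lambda-u_1-2m$. Taking $\psi=\phi$ and using $\Psi_r\ge0$ for $u<u_1$, we get
\begin{equation}
\label{F_lower}
F\ge1+\RR-C8^Ne^{h-2\Lambda}.
\end{equation}
If $\beta\ge1$, then $e^{h-2\Lambda}\le\Gamma$, and $\Delta\le C\Gamma$ follows from \eqref{one_sided}, \eqref{R_bound} and~\eqref{F_lower}.

For small~$\beta$ the large scales cannot be discarded, because they cancel most of the last sum in~\eqref{telescope}. Assume that $\beta\le2$ and $h\ge1$, and let $\phi_*(u)=r^{-\beta}=q^{-\beta}e^{\beta(u-2h)}$. Then~\eqref{Psi_upper} reads $\Psi_r\le\sum_jw_j\phi_*^{(j)}(u)$. Integrating this over $u<u_1$ and adding~\eqref{telescope}, we get
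\[
F\le1+\RR+\sum_jw_j(\phi_*-\phi)^{(j-1)}(u_1).
\]
For $z\in\B(u_1,2m)$ we have $|z-h|\le C$ and $|z|\ge h$, so
\[
\phi_*(z)-\phi(z)=e^{\beta(z-2h)}\big(q^{-\beta}-e^{-\beta(z-h)^2/z}\big)=O\big(\beta e^{-\beta h}/h\big).
\]
By~\eqref{Cauchy},
\begin{equation}
\label{F_upper}
F\le1+\RR+C8^N\beta e^{-\beta h}/h\qquad\text{for }\beta\le2,\ h\ge1.
\end{equation}
If $\beta\le1$, then $h\ge1$ and $\beta e^{-\beta h}/h\le2\Gamma$. So \eqref{one_sided}, \eqref{R_bound} and~\eqref{F_upper} give $\Delta\le C\Gamma$ in this case as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_rate}, the lower bound]
Let $x_*=x\wedge\frac12$, $A=\B(-x_*,1)$ and $A'=\B(\frac12,1)$. Then $|X_{A,A'}|\le2\ln2$. Also $\IE X_{A,A'}(\am)=0$, by~\eqref{test_am} and Lemma~\ref{l_mu}~(ii). So~\eqref{test_cell} gives
\begin{equation}
\label{lower}
\Delta(x,\alpha)\ge c\int_0^\infty\big(T(x_-,r)-T(x_+,r)\big)\frac{dr}r,
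\qquad\text{where }x_-=x-rx_*,\quad x_+=x+\frac r2.
\end{equation}
Since $|x_-|\le x_+$, the integrand is nonnegative by Lemma~\ref{l_convex}. We may therefore keep any range of~$r$ we like.

If $h\vee\Lambda\ge1$, we keep $t\ge t_1$. There, by Lemma~\ref{l_shift}~(i),
\[
T(x_-,r)-T(x_+,r)\ge\phi(u)\big(e^{\theta\eps/2}-e^{-\theta\eps/2}\big)\ge\eps\phi'(u).
\]
Hence $\Delta\ge cI\ge c\Gamma$ by Lemma~\ref{l_integral}.

Now let $h\vee\Lambda\le1$, and put $r_*=1\wedge\beta^{-1/2}$. Then $x\le1+2r_*$ and $\beta r_*^2=\beta\wedge1$. By~\eqref{Gamma_small}, it is enough to show that $T(x_-,r)-T(x_+,r)\ge c\beta r_*^2$ on an interval whose $dr/r$-measure is bounded below.

Suppose that $x\ge1-r_*/8$, and take $r\in[r_*/4,r_*/2]$. Then $x_-\ge1-r$ and $1\le x_+=x_-+r\le1+9r$. Since $\kappa(1-r,r)=0$, Lemma~\ref{l_convex} and~\eqref{blister} give
\[
\kappa(x_+,r)-\kappa(x_-,r)\ge\frac{\ln(x_+/x_-)}{\ln(x_+/(1-r))}\,\kappa(x_+,r)\ge c\,\kappa(1,r)\ge cr_*^2 .
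\]
Moreover, $\beta\kappa(x_-,r)\le\beta\kappa(1,10r)\le C$. The required bound follows.

Suppose finally that $x<1-r_*/8$. Put $r_0=1\wedge2(1-x)\ge r_*/4$, and take $r\in[\frac34r_0,r_0]$. Then $\B(x_-,r)\subset\B$, whereas $\B(x_+,r)\supset\B(1,r_0/8)$. So, by~\eqref{blister},
\[
T(x_-,r)-T(x_+,r)\ge1-e^{-c\beta r_*^2}\ge c'\beta r_*^2.
\]
This completes the proof of Theorem~\ref{t_rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_expansion}]
The density exists by Proposition~\ref{p_density}. Let $\Lambda\to\infty$ with $\beta\ge1$. By Lemma~\ref{l_integral} and~\eqref{R_bound}, we have $J\asymp\Gamma$ and $\IE^*|\RR-J\Xi|=o(J)$.

If $\beta\ge2$, then $\Gamma\ge c\sqrt\Lambda e^{h-2\Lambda}$, so the last term in~\eqref{F_lower} has mean $o(J)$. If $1\le\beta\le2$, then $h\to\infty$ and $e^{-\beta h}\le e^{h-2\Lambda}\le\Gamma$, so the last term in~\eqref{F_upper} has mean $o(J)$. Thus either the negative or the positive part of $F-1-J\Xi$ has mean $o(J)$. This variable is centred, so $\IE^*|F-1-J\Xi|=o(J)$. Conditioning on~$\sh$, we obtain
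\begin{equation}
\label{exp_xi}
\IE\big|f_{x,\alpha}(\am)-1-J\xi(\am)\big|=o(J),\qquad\text{where }\xi(\sh)=\IE^*[\Xi\mid\sh].
\end{equation}
We extend~$\xi$ to a scale invariant function on~$\DD$.

The function~$\xi$ does not depend on the parameters, so we can identify it by taking $x=2$ and $\alpha\to\infty$. Let $A,A'$ be hulls of capacity~$1$. By Lemma~\ref{l_shift}~(ii), there is $t_2\ge8$ such that, for $t\ge t_2$,
\[
T(x+rA)=\phi(u)-\eps\phi'(u)\big(2\re\ce(A)+O(e^\theta/t)\big),
\]
and the same holds for~$A'$. The constants here may depend on the hulls. For $t<t_2$, both $\kappa(x+rA)$ and $\kappa(x+rA')$ are at least $c\vee\ln r$. That range therefore contributes $O(e^{-c\beta})$ to~\eqref{test_cell}, which is $o(J)$ because $\ln(1/J)=O(\sqrt\beta)$. Using Lemma~\ref{l_integral} with $t_*=t_2$ and $K=1$, we find
\[
\IE X_{A,A'}(\sh_x(\alpha))=-2J\re\big(\ce(A)-\ce(A')\big)+o(J).
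\]
Since $X_{A,A'}$ is bounded and $\IE X_{A,A'}(\am)=0$, comparison with~\eqref{exp_xi} and~\eqref{test_am} gives
\[
\int\xi\,(\one_{[A]}-\one_{[A']})\,d\mu=-2\re\big(\ce(A)-\ce(A')\big).
\]
This identity extends to hulls of arbitrary capacities, because dilating a hull only adds a constant to $X_{A,A'}$, and $\IE\xi(\am)=0$. Parts~(i) and~(iv) of Lemma~\ref{l_mu} now show that
\[
\xi(\am)=-\frac{2\re\ce(\am)}{\IE[1/\lc(\am)]}\qquad\text{a.s.}
\]
With~\eqref{exp_xi}, this is the claimed expansion. It follows that $\Delta=\frac12\IE|f_{x,\alpha}(\am)-1|=c_*J+o(J)$, and $c_*>0$ by Theorem~\ref{t_rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_central}]
We have $\rho\am\in[\B]$ if and only if $\rho>1$. Hence
\[
Z_\beta:=\int_{[\B]}\lc(D)^{-\beta}\mu(dD)=\beta^{-1}\IE[\lc(\am)^{-\beta}]\in(0,\infty).
\]
By Lemma~\ref{l_mu}~(iii), \eqref{compose} and~\eqref{vacancy}, every hull $A\supset\B$ satisfies
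\[
Z_\beta^{-1}\int_{[A]}\lc(D)^{-\beta}\mu(dD)=\lc(A)^{-\beta}=\IP\big[\cl_0(\alpha)\in[A]\big].
\]
So, by Lemma~\ref{l_mu}~(i), the law of $\cl_0(\alpha)$ is $Z_\beta^{-1}\lc(\cdot)^{-\beta}\mu|_{[\B]}$. In other words, the pair $(\Phi_0(\alpha),\sh_0(\alpha))$ has the law
\[
\beta\rho^{-\beta-1}\one\{\rho>1\}\,d\rho\ \otimes\ \frac{\lc(D)^{-\beta}}{\IE[\lc(\am)^{-\beta}]}\,\IP[\am\in dD].
\]
Finally, $0\le\ln\lc(\am)\le\ln\rad(\am)$. The right-hand side is integrable, since $\IP[\rad(\am)>R]\le2R^{-c}$ for $R>1$ \cite[Corollary~3.9]{CoP25}. By dominated convergence, $\beta^{-1}(f_{0,\alpha}(\am)-1)$ converges in~$L^1$ to $\IE\ln\lc(\am)-\ln\lc(\am)$ as $\beta\to0$. The limit is not zero, by Theorem~\ref{t_rate}, and the asymptotics of $\Delta(0,\alpha)$ follow.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{CoP25} O.~Collin and S.~Popov.
On the shape of the connected components of the complement of two-dimensional Brownian random interlacements.
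\emph{Commun. Math.} 33(1), Paper no.~7, 2025. arXiv:2410.08944.

\bibitem{CP20} F.~Comets and S.~Popov.
Two-dimensional Brownian random interlacements.
\emph{Potential Anal.} 53:727--771, 2020.

\bibitem{CPV16} F.~Comets, S.~Popov and M.~Vachkovskaia.
Two-dimensional random interlacements and late points for random walks.
\emph{Comm. Math. Phys.} 343:129--164, 2016.

\bibitem{HNPS19} N.~Holden, \c{S}.~Nacu, Y.~Peres and T.~S.~Salisbury.
How round are the complementary components of planar Brownian motion?
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55:882--908, 2019.

\bibitem{LG91} J.-F.~Le~Gall.
On the connected components of the complement of a two-dimensional Brownian path.
In \emph{Random Walks, Brownian Motion, and Interacting Particle Systems}, Progr. Probab.~28. Birkh\"auser, 1991.

\bibitem{M89} T.~S.~Mountford.
On the asymptotic number of small components created by planar Brownian motion.
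\emph{Stochastics Stochastics Rep.} 28:177--188, 1989.

\bibitem{R95} T.~Ransford.
\emph{Potential Theory in the Complex Plane}.
Cambridge University Press, 1995.

\bibitem{S10} A.-S.~Sznitman.
Vacant set of random interlacements and percolation.
\emph{Ann. of Math.} 171:2039--2087, 2010.

\bibitem{S13} A.-S.~Sznitman.
On scaling limits and Brownian interlacements.
\emph{Bull. Braz. Math. Soc.} 44:555--592, 2013.

\bibitem{W94} W.~Werner.
Sur la forme des composantes connexes du compl\'ementaire de la courbe brownienne plane.
\emph{Probab. Theory Related Fields} 98:307--337, 1994.

\bibitem{W08} W.~Werner.
The conformally invariant measure on self-avoiding loops.
\emph{J. Amer. Math. Soc.} 21:137--169, 2008.

\bibitem{Wi74} D.~Williams.
Path decomposition and continuity of local time for one-dimensional diffusions,~I.
\emph{Proc. London Math. Soc.} 28:738--768, 1974.

\end{thebibliography}
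}

\end{document}
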